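\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ab}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\title{A global product structure on spaces of non-degenerate arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Résumé:}\end{center}
Sur un anneau de base quelconque, tout ouvert quasi-compact d'un espace d'arcs non dégénérés est la base d'un pro-fibré affine dont l'espace total est exactement un produit $T\times\ab^{\NN}$, avec $T$ de présentation finie par morceaux. On en déduit un théorème de finitude relatif en cohomologie étale. Deux contre-exemples délimitent ces énoncés.

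\begin{center}\textbf{Abstract:}\end{center}
Over any base ring, every quasi-compact open subset of a space of non-degenerate arcs is the base of a pro-affine bundle whose total space is exactly a product $T\times\ab^{\NN}$, with $T$ piecewise of finite presentation. Bouthier had obtained a product over an algebraically closed field, pro-smooth locally and up to nilpotents. We deduce that direct images along generically smooth maps of arc spaces preserve constructibility. We also show that no such product exists étale locally, and that in positive characteristic a closed cylinder containing degenerate arcs can have infinite-dimensional cohomology.

\tableofcontents

\section*{Introduction}

\subsection{Main statements}
Let $X$ be a variety of positive dimension over an algebraically closed field, and let $\cL X^{\leq d}$ be the scheme of arcs whose order of contact with the singular locus is at most $d$. By Grinberg--Kazhdan \cite{GK} and Drinfeld \cite{Dr}, its formal neighbourhood at a rational point is the product of a finite-dimensional formal scheme and an infinite-dimensional formal disc. Bouthier \cite[Thm.~3.1.1]{Bo} spread this decomposition out into a diagram
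\[
\cL X^{\leq d}\longleftarrow Z\hookrightarrow T\times\ab^{\NN}.
\]
The scheme $T$ is of type $(S)$: it need not be noetherian, but it has a finite stratification by schemes of finite type. The left arrow is affine, surjective and \emph{Weierstrass}, meaning that it is pro-smooth and that on formal neighbourhoods it is formally smooth of finite relative dimension. The right arrow is a nil-immersion which is an isomorphism on formal neighbourhoods. So the product is obtained only up to nilpotents. It is also local: $Z$ is a disjoint union of charts, and its cohomology differs from that of $\cL X^{\leq d}$.

We remove both restrictions, together with the hypotheses on the base. Let $k$ be any commutative ring and $X$ a separated $k[[t]]$-scheme of finite presentation; it need not be flat, reduced or defined over $k$. An arc is \emph{non-degenerate} if $X$ is smooth over $k[[t]]$ at its generic point, and its \emph{rank} is the relative dimension there. A \emph{pro-affine bundle} is a finite composite of cofiltered limits of torsors under vector bundles. Such a morphism is pro-smooth and universally acyclic. The precise form of the following result is Theorem~\ref{main}.

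\begin{thm}\label{A}
Let $U\subset\cL X$ be a quasi-compact open subscheme consisting of non-degenerate arcs of positive rank. There are a $k$-scheme $T$ of type $(S)$ and a morphism
\[
z:T\times\ab^{\NN}\longrightarrow U
\]
such that:
\begin{enumerate}
\item $z$ is affine and surjective, and it is formally smooth of finite relative dimension on the formal neighbourhood of every point;
\item $z$ is a pro-affine bundle Zariski locally on $U$, and globally if $X$ is quasi-projective;
\item if $X$ is affine, $z$ identifies $T\times\{0\}$ with a closed subscheme of $U$.
\end{enumerate}
\end{thm}

In particular $U$ has the cohomology of a single scheme of type $(S)$. For affine $X$ we obtain a Lefschetz theorem: the cohomology of a constructible sheaf on $U$ can be computed on a closed subscheme of type $(S)$ (Corollary~\ref{lef}).

One would like to go further and take $z$ étale. This is impossible, even if nilpotents are allowed again.

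\begin{thm}\label{B}
Let $k$ be a field, $X=\{x_1x_2=x_3x_4\}\subset\ab^4$ and $\gamma_0=(t,0,0,0)$. Let $Z\to\cL X$ be a morphism and $p\in Z(k)$ a point above $\gamma_0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $Z\to\cL X$ is smooth or pro-étale;
\item[(b)] $k=\CC$, and $Z\to\cL X$ is a formal isomorphism at every $\CC$-point.
\end{enumerate}
Then no closed immersion $Z\hookrightarrow T\times\ab^{\NN}$, with $T$ of type $(S)$, is a formal isomorphism at $p$.
\end{thm}

The introduction of \cite{Bo} asks for a formal isomorphism at every $k$-point, whereas the theorem proved there has the Weierstrass condition. Case (b) shows that the latter is the correct formulation.

We turn to cohomology. Let $\ell$ be an integer invertible in $k$ and put $\Lambda=\ZZ/\ell$. An \emph{$\cL$-scheme over $X$} is a scheme of finite presentation over $\cL X$ whose image consists of non-degenerate arcs.

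\begin{thm}\label{C}
Assume that $k$ is noetherian and quasi-excellent. Let $f:X\to Y$ be a morphism of separated $k[[t]]$-schemes of finite presentation. Let $U$ and $V$ be $\cL$-schemes over $X$ and $Y$, and let $\varphi:U\to V$ be a morphism above $\cL f$. If $f$ is smooth at the generic point of every arc coming from $U$, then $R\varphi_*$ sends $D^b_c(U,\Lambda)$ to $D^b_c(V,\Lambda)$.
\end{thm}

Over an algebraically closed field, the cases $f=\mathrm{id}$ and $Y=\Spec k[[t]]$ give back the finiteness of direct images and of cohomology in \cite[\S4.2]{Bo}. In general $\varphi$ is not of finite type, even when $f$ is birational.

It is natural to hope that finiteness of cohomology persists on the whole of $\cL X$. This too is false.

\begin{thm}\label{D}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $\nu\geq4$ be prime to $p$, and let $X\subset\ab^5_k$ be the hypersurface
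\[
\alpha u^\nu+(\beta-\alpha)v^\nu=\beta w^\nu .
\]
Write $\alpha=\sum\alpha_it^i$, and similarly for the other coordinates of an arc. Let $C\subset\cL X$ be the closed subscheme defined by
\[
\alpha_0=\beta_0^2,\qquad \alpha_1=1,\qquad \beta_1=0,\qquad u_0=w_0^2 .
\]
Then $H^1(C,\ZZ/\ell)$ is infinite-dimensional for every prime $\ell\neq p$.
\end{thm}

We do not know whether such an example exists in characteristic zero.

\subsection{Relation to earlier work}
Schemes of type $(S)$, the treatment of Weierstrass division as a pro-smooth morphism, and the use of Gabber's theorems to prove finiteness all come from \cite{Bo}, a project begun with Kazhdan. Ngô \cite{Ng} analysed the nilpotent functions that arise there and constructed slices of finite type for local complete intersections. He also expected the Drinfeld--Grinberg--Kazhdan theorem to fail for henselizations. Theorem~\ref{B} shows that it fails even with a factor of type $(S)$.

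Product decompositions on the strata where the order of a Jacobian is constant go back to Denef--Loeser \cite{DL}; see also \cite[\S3]{Bo} and Hauser--Woblistin \cite{HW}. Chiu \cite{Ch} extended the formal decomposition to arcs with arbitrary residue field. Bourqui--Sebag \cite{BS} showed that it can fail at degenerate arcs.

Our construction rests on an involution, which is a formal version of the inversion in Drinfeld's Newton groupoids \cite{Dr}. Drinfeld works with local complete intersections. We avoid that hypothesis by using the conormal module and bounded torsion, in the manner of Elkik \cite{El}. We never factor the Jacobian by Weierstrass preparation but only divide by it, and this is why the atlas is acyclic. Non-affine schemes are handled by a variant of Jouanolou's device \cite{Jo}. The example in Theorem~\ref{D} starts from the classical Frobenius exceptions to the $abc$ theorem for polynomials.

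Section~1 treats division and pro-affine bundles, and Section~2 the schemes of type $(S)$. Theorems~\ref{A} and~\ref{B} are proved in Section~3, and Theorems~\ref{C} and~\ref{D} in Section~4. From now on all direct images of étale sheaves are derived.

\section{Division and pro-affine bundles}

\subsection{Reminders on arc spaces}
For a $k$-algebra $R$ put $\cL_nX(R)=X(R[t]/t^{n+1})$. This defines $k$-schemes of finite presentation with affine transition maps. We set $\cL X=\varprojlim\cL_nX$ and $X_0=\cL_0X$. If $X$ is affine or $R$ is a field, then $\cL X(R)=X(R[[t]])$. If $X'\to X$ is étale, then $\cL X'=\cL X\times_{X_0}X'_0$. For a $k$-algebra $B$ we write $X_B=X\otimes_{k[[t]]}B[[t]]$; its arc space over $B$ is $\cL X\otimes_kB$.

The arcs whose generic point lies in a given open subset of $X$ form an open subset of $\cL X$. So the rank is locally constant on an $\cL$-scheme $U$. By finite presentation, for large $n$ we can write compatibly
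\[
U=U_n\times_{\cL_nX}\cL X,\qquad U=\varprojlim U_n,
\]
with $U_n$ of finite presentation over $\cL_nX$. Every constructible sheaf on $U$, and every $U$-scheme of finite presentation, comes from some $U_n$.

\subsection{Weierstrass bundles}
A \emph{test ring} is a local ring with nilpotent maximal ideal. A morphism $f:W\to S$ is a \emph{formal isomorphism} at $w\in W$ if, for every test ring $R$, it induces a bijection between the $R$-points centred at $w$ and those centred at $f(w)$. Equivalently, it identifies the two local rings modulo every power of their maximal ideals.

\begin{defi}
A \emph{pro-affine bundle} is a finite composite of morphisms $\varprojlim W_\alpha\to S$, where $(W_\alpha)$ is a cofiltered system of $S$-schemes and each $W_\alpha$ is a torsor under a vector bundle of finite rank on $S$.

A pro-affine bundle $W\to S$ is a \emph{Weierstrass bundle} if, for every $w\in W$, there are an integer $e$ and an $S$-morphism $W\to\ab^e_S$ which is a formal isomorphism at $w$.
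\end{defi}

Both classes are stable under base change and composition. A pro-affine bundle is affine, and it is pro-smooth in the sense of \cite[\S1.3]{Bo}. It is surjective, because a filtered colimit of nonzero rings is nonzero. Over an algebraically closed field, a Weierstrass bundle is a Weierstrass morphism in the sense of \cite[\S1.5]{Bo}.

\begin{lem}\label{acy}
Let $f:W\to S$ be a morphism of $k$-schemes which is a pro-affine bundle Zariski locally on $S$. Then $K\simeq f_*f^*K$ for all $K\in D^+(S,\Lambda)$. Moreover, direct image on $D^+$ along a quasi-compact quasi-separated morphism $S'\to S$ commutes with base change by $f$.
\end{lem}

\begin{proof}
Both assertions are local on $S$ and stable under composition. For a torsor under a vector bundle they are homotopy invariance and smooth base change \cite[XV~2.2, XVI~1.2]{SGA4}. They pass to the limit by \cite[VII, \S5]{SGA4}.
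\end{proof}

\subsection{Division by a non-degenerate series}
We write $R[t]_{<N}$ for the module of polynomials of degree less than $N$.

\begin{prop}\label{div}
Let $S$ be a scheme and $b,g\in\cO(S)[[t]]$. Assume that $g$ has order at most $N$ at every point of $S$. Then the $S$-scheme $W$ defined by
\[
W(R)=\{\xi\in R[[t]]\ :\ b+g\xi\in R[t]_{<N}\}
\]
is a Weierstrass bundle, and its fibres are affine spaces.
\end{prop}

\begin{proof}
We have $W=\varprojlim_{M\geq N}W_M$, where $W_M$ classifies the $\xi\in R[t]/t^M$ for which the coefficients of $b+g\xi$ in degrees $N,\dots,M-1$ vanish. The linear part of these equations is a map $\cO_S^M\to\cO_S^{M-N}$. It is surjective at each point $s$, since $g$ divides $t^N$ in $\kappa(s)[[t]]$. Hence $W_M$ is a torsor under a vector bundle of rank $N$.

Let $e$ be the order of $g$ at $s$. The coefficients of $b+g\xi$ in degrees $e,\dots,N-1$ define a morphism $W\to\ab^{N-e}_S$. Let $R$ be a test ring centred at $s$, or any $\kappa(s)$-algebra. By Weierstrass division in the first case, and trivially in the second, the map
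\[
R[[t]]\times R[t]_{<e}\to R[[t]],\qquad(\xi,\rho)\mapsto g\xi+\rho
\]
is bijective. So $W\to\ab_S^{N-e}$ is bijective on such $R$-points, which proves the remaining assertions.
\end{proof}

\section{Non-noetherian building blocks}

\subsection{Schemes of type $(S)$}
\begin{defi}\label{defS}
A quasi-compact quasi-separated $k$-scheme $T$ is \emph{of type $(S)$} if it has a chain of closed subschemes
\[
T=F_0\supset F_1\supset\dots\supset F_s\supset F_{s+1}=\emptyset
\]
such that each $F_i\to T$ is of finite presentation and each $F_i-F_{i+1}$ is of finite presentation over $k$.
\end{defi}

Over a field this implies the definition in \cite[\S2.3]{Bo}. The finite presentation of $F_i\to T$ is not written in that definition, but it holds for the schemes constructed there. It ensures that the maximal ideal at a $k$-point is finitely generated, so that the completed local ring is noetherian.

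\begin{lem}\label{typeS}
A scheme of finite presentation over a scheme of type $(S)$ is of type $(S)$. If $\Spec B$ is of type $(S)$ over $k$ and $T$ is of type $(S)$ over $B$, then $T$ is of type $(S)$ over $k$.
\end{lem}

\begin{proof}
For the first assertion, pull back the chain. For the second, let $(F_i)$ and $(G_j)$ be chains for $T$ and $\Spec B$, with ideals $\mathcal I_i$ and $\mathcal J_j$. The ideals $\mathcal I_i+\mathcal J_j\mathcal I_{i+1}$, in lexicographic order, define a chain in $T$. Its successive differences are the schemes $(F_i-F_{i+1})\times_B(G_j-G_{j+1})$, which are of finite presentation over $k$.
\end{proof}

\subsection{A variant of Jouanolou's device}
\begin{lem}\label{jou}
Let $Y$ be a separated $k$-scheme of finite presentation. There are an affine $k$-scheme $J$ of type $(S)$ and a morphism $J\to Y$ which is a Weierstrass bundle Zariski locally on $Y$, and globally if $Y$ has an ample line bundle.
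\end{lem}

\begin{proof}
Cover $Y$ by affine opens $V_1,\dots,V_s$. The inclusions $j_i:V_i\to Y$ are affine. Let $\lambda_i$ be the unit section of $j_{i*}\cO_{V_i}$, and put
\[
J=\Spec_Y\Big(\Sym\big(\textstyle\bigoplus_i j_{i*}\cO_{V_i}\big)\big/\big(\sum_i\lambda_i-1\big)\Big).
\]
This construction commutes with base change. Suppose that $S\to Y$ factors through $V_i$ for $i\in\Sigma$ and misses $V_i$ for $i\notin\Sigma$. Then $\lambda_i=0$ on $J_S$ for $i\notin\Sigma$, and
\begin{equation}\label{simplex}
J_S=\Big\{(\lambda_i)_{i\in\Sigma}\ :\ \sum\lambda_i=1\Big\}\simeq\ab_S^{|\Sigma|-1}.
\end{equation}
In particular the open set $\{\lambda_i\neq0\}$ lies above $V_i$, so it is affine. As $\sum\lambda_i=1$, the scheme $J$ is affine.

Choose a decreasing chain of finitely presented closed subschemes $G_j\subset Y$, with $G_0=Y$, such that $G_j$ is supported on the points lying in at most $s-j$ of the $V_i$. The set $\Sigma$ is locally constant on $G_j-G_{j+1}$. So \eqref{simplex} shows that $J$ is of type $(S)$. Applied to test rings, \eqref{simplex} also gives the condition on formal neighbourhoods.

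Above $V_i$ we can eliminate $\lambda_i$. Then $J$ becomes the spectrum of the symmetric algebra of the flat module $\bigoplus_{i'\neq i}\cO(V_i\cap V_{i'})$. By Lazard's theorem it is a cofiltered limit of vector bundles over $V_i$.

If $Y$ has an ample line bundle, take $V_i=\{\sigma_i\neq0\}$ for sections $\sigma_i$ of a single line bundle $L$. Then $j_{i*}\cO_{V_i}=\varinjlim(L^M,\sigma_i)$. So $J$ is the limit over $M$ of the schemes of linear forms on $(L^M)^{\oplus s}$ that take the value $1$ on the nowhere vanishing section $(\sigma_i^M)_i$. These are torsors under vector bundles on $Y$.
\end{proof}

\section{Construction of a global atlas}

\subsection{Main statement and reductions}
\begin{thm}\label{main}
Let $U$ be an $\cL$-scheme over $X$ of constant rank $r$, and put $\EE=\cL\ab^r$. For every large $n$ there are a $k$-scheme $T$ of type $(S)$ and a $k$-morphism $z:T\times\EE\to U$ such that:
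\begin{enumerate}
\item[(i)] $z$ is a Weierstrass bundle Zariski locally on $U$, and globally if $X$ is quasi-projective;
\item[(ii)] the composite $T\times\EE\to U\to U_n$ factors through the projection to $T$;
\item[(iii)] if $X$ is affine, the restriction of $z$ to $T\times\{0\}$ is a closed immersion.
\end{enumerate}
\end{thm}

Since $\EE\simeq\ab^{\NN}$ for $r\geq1$, Theorem~\ref{A} follows by decomposing $U$ according to the rank.

When $X$ is affine, \emph{coordinates} for $U$ consist of a $k[[t]]$-morphism $x:X\to\ab^r$ and a function $h$ on $X$ with two properties: $x$ is étale on $X[1/h]$, and $h(\gamma)\neq0$ for the arc $\gamma$ attached to every point of $U$. Coordinates exist on the whole of $U$ if their coefficients are allowed to depend on a jet of the arc.

\begin{prop}\label{coord}
Let $X$ be affine and $U$ of constant rank $r$. There are a polynomial $k$-algebra $B$ in finitely many variables and a $k$-morphism $U\to\Spec B$ such that $U$, viewed as an $\cL$-scheme over $X_B$, has coordinates.
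\end{prop}

\begin{proof}
The locus where $X$ is smooth of relative dimension $r$ is covered by opens $X[1/h_i]$, on each of which some morphism $\pi_i:X\to\ab^r$ is étale. Replacing $h_i$ by a power, we may assume that $h_i\Omega_{X/k[[t]]}$ lies in the submodule generated by the components of $d\pi_i$.

Since $U$ is quasi-compact, we can select pairs $(h_i,\pi_i)$ for $0\leq i\leq s$, possibly with repetitions, and for each $i$ a coefficient $g_i\in\cO(U)$ of the series $h_i(\gamma)$, so that the $g_i$ have no common zero. Let $d$ bound the degrees of these coefficients. Put $B_1=k[c_0,\dots,c_s]$, send $c_i$ to $g_i$, and set
\[
x=\sum_{i=0}^s c_i\,t^{i(d+1)}\pi_i:X_{B_1}\to\ab^r .
\]

Consider a point of $U$ with residue field $\kappa$ and arc $\gamma$. Let $i$ be the first index with $g_i\neq0$ in $\kappa$. Then $h_i(\gamma)$ has order at most $d$, and $d\pi_i$ is a basis of $\gamma^*\Omega_{X/k[[t]]}\otimes\kappa((t))$. In this basis every $t^dd\pi_j$ has coefficients in $\kappa[[t]]$. Therefore
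\[
dx=t^{i(d+1)}(g_i+tM)\,d\pi_i\qquad\text{for some }M\in\mathrm{M}_r(\kappa[[t]]).
\]
So $dx$ is also a basis, and $x$ is étale at the generic point of $\gamma$.

Next cover the étale locus of $x$ by opens $X_{B_1}[1/h'_j]$. In the same way, select finitely many $h'_j$, and coefficients $g'_j$ of $h'_j(\gamma)$ of degree at most $d'$, so that the $g'_j$ have no common zero on $U$. Let $B$ be obtained from $B_1$ by adjoining variables $c'_j$, which we send to $g'_j$. Set
\[
h=\sum_j c'_j\,t^{j(d'+1)}h'_j .
\]
Since $h$ lies in the ideal generated by the $h'_j$, the map $x$ is étale on $X_B[1/h]$. At a point of $U$, the first term of $h(\gamma)$ with $g'_j\neq0$ has smaller order than all later terms. So $h(\gamma)\neq0$.
\end{proof}

\begin{prop}\label{red}
It suffices to prove Theorem~\ref{main}, over every base ring, when $X$ is affine and $U$ has coordinates.
\end{prop}

\begin{proof}
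For affine $X$, use Proposition~\ref{coord} and Lemma~\ref{typeS}. The morphism $U\to\Spec B$ factors through $U_n$ for large $n$, so the same schemes $U_n$ can be used over $B$.

In general, let $J=\Spec B\to X_0$ be given by Lemma~\ref{jou}. Its graph $\Gamma\simeq J$ is an affine closed subscheme of $(X_B)_0\subset X_B$. By \cite[Thm.~1.2]{AHHR}, an affine closed subscheme of a quasi-separated scheme has an affine étale neighbourhood. So there is an étale morphism $X'\to X_B$, with $X'$ affine, which is an isomorphism above $\Gamma$. We get
\[
\cL X\times_{X_0}J=\cL X_B\times_{(X_B)_0}\Gamma=\cL X'\times_{X'_0}\Gamma,
\]
and the same holds for jets. The morphism $\Gamma\to X'_0$ is of finite presentation, being a section of $X'_0\to\Spec B$. Hence $U'=U\times_{X_0}J$ is an $\cL$-scheme over the affine $B[[t]]$-scheme $X'$, with $U'_n=U_n\times_{X_0}J$.

The affine case gives $T\times\EE\to U'$, which we compose with $U'\to U$. Properties (i) and (ii) follow, and $T$ is of type $(S)$ over $k$ by Lemma~\ref{typeS}.
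\end{proof}

\subsection{The Newton involution}\label{newton}
In this subsection and the next, $X$ is affine and $(x,h)$ are coordinates for $U$. By noetherian approximation we can write
\[
X=\Spec(\mathcal C\otimes_Ak[[t]]),\qquad \mathcal C=A[x,y]/I,\qquad x=(x_1,\dots,x_r),\quad y=(y_1,\dots,y_m),
\]
where $A\subset k[[t]]$ is a finitely generated subring, $h\in A[x,y]$, and $\mathcal C[1/h]$ is étale over $A[x]$.

\begin{lem}\label{norm}
After replacing $h$ by a power, there are $F_1,\dots,F_m\in I$ such that:
\begin{enumerate}
\item[(a)] the matrix $\partial F/\partial y$ is congruent to $h\cdot 1_m$ modulo $I$;
\item[(b)] $hI\subset(F_1,\dots,F_m)+I^2$;
\item[(c)] the map $\mathcal C\to\mathcal C/h\mathcal C\times\mathcal C[1/h]$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
By étaleness, the map $\partial_y:I/I^2\to\mathcal C^m$ becomes bijective when $h$ is inverted. So for every large $c$ there is a linear map $\sigma:\mathcal C^m\to I/I^2$ with $\partial_y\sigma=h^c$ and $\sigma\partial_y=h^c$. Let $F_i$ lift the image under $\sigma$ of the $i$-th basis vector. This gives (a) and (b) for $h^c$. As $\mathcal C$ is noetherian, $h^c$ kills all the $h$-power torsion for large $c$. Then $h^c\mathcal C$ has no such torsion, which is (c).
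\end{proof}

We keep this $h$ from now on. Let $\xi=(\xi_1,\dots,\xi_r)$ be variables.

\begin{prop}\label{inv}
There is an $A$-algebra endomorphism $\iota$ of $\mathcal C[[\xi]]$ which preserves the ideal $(\xi)$, induces the identity on $\mathcal C$ modulo $(\xi)$, and satisfies
\[
\iota(x)=x+h^3\xi,\qquad\iota^2=\mathrm{id}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{norm}(c), an equality in $\mathcal C[[\xi]]$ can be checked in the two rings $(\mathcal C/h)[[\xi]]$ and $\mathcal C[1/h][[\xi]]$. We use this twice.

By Lemma~\ref{norm}(a), Taylor's formula in $\mathcal C[\xi,\eta]^m$ reads
\begin{equation}\label{taylor}
F(x+h^3\xi,\,y+h^2\eta)=h^3\Big(\eta+\frac{\partial F}{\partial x}\,\xi+hQ(\xi,\eta)\Big),
\end{equation}
where the entries of $Q$ lie in $(\xi,\eta)^2$. By the formal implicit function theorem, the bracket vanishes for a unique $\eta=\eta(\xi)$ without constant term. Uniqueness also holds over $\mathcal C[1/h]$. Define a homomorphism of $A$-algebras
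\[
\phi:A[x,y]\to\mathcal C[[\xi]],\qquad \phi(x)=x+h^3\xi,\quad\phi(y)=y+h^2\eta(\xi).
\]

We claim that $\phi(I)=0$. This is clear modulo $h$. By étaleness there is a homomorphism of $A$-algebras $\mathcal C[1/h]\to\mathcal C[1/h][[\xi]]$ which is the identity modulo $(\xi)$ and sends $x$ to $x+h^3\xi$. It sends $y$ to $y+h^2\eta'$ for some $\eta'$ without constant term. By \eqref{taylor} and uniqueness, $\eta'=\eta$. So $\phi(I)$ also vanishes in $\mathcal C[1/h][[\xi]]$, which proves the claim.

We thus have $\phi:\mathcal C\to\mathcal C[[\xi]]$, with $\phi(c)-c\in h^2(\xi)$ for all $c$. Write $\phi(h)=hu$ with $u\in1+h(\xi)$, and define
\[
\iota\Big(\sum_\alpha c_\alpha\xi^\alpha\Big)=\sum_\alpha\phi(c_\alpha)\,(-u^{-3}\xi)^\alpha .
\]
Modulo $h$ this is the substitution $\xi\mapsto-\xi$, so $\iota^2=\mathrm{id}$ modulo $h$.

Since $u$ is a unit, $\iota$ extends to $\mathcal C[1/h][[\xi]]$. We have $\iota(h^3\xi)=-h^3\xi$, and hence $\iota^2(x)=x$. So $\iota^2$ restricts to a homomorphism of $A[x]$-algebras $\mathcal C[1/h]\to\mathcal C[1/h][[\xi]]$ which is the identity modulo $(\xi)$. By étaleness it is the inclusion. Then $\iota^2(h^3\xi)=h^3\xi$ gives $\iota^2(\xi)=\xi$. So $\iota^2=\mathrm{id}$ on $\mathcal C[1/h][[\xi]]$ as well.
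\end{proof}

\subsection{The slice}\label{slice}
Let $S_e\subset\cL X$ be the locally closed subscheme defined by $h(\gamma)\in t^eR[[t]]^\times$. The next statement is a form of Hensel's lemma.

\begin{prop}\label{fp}
The morphism $S_e\to\cL\ab^r$ induced by $x$ is of finite presentation.
\end{prop}

\begin{proof}
Write $y=\sum y^{(j)}t^j$, and let $y_{<j}$ be the sum of the terms of degree less than $j$. Let $P$ be the scheme of pairs $(x,y)\in R[[t]]^{r+m}$ such that
\[
h(x,y)\in t^eR[[t]]^\times,\qquad I(x,y)\subset t^{e+1}R[[t]].
\]
These conditions do not involve the $y^{(j)}$ with $j>e$. So $P$ is the product of a scheme $P_0$ of finite presentation over $\cL\ab^r$ and the affine space with coordinates $(y^{(j)})_{j>e}$.

Let $h_e\in\cO(P_0)^\times$ be the coefficient of $t^e$ in $h(x,y)$. For $j>e$, Taylor's formula and Lemma~\ref{norm}(a) give, on $P$,
\[
F(x,y)\equiv F(x,y_{<j})+h_e\,y^{(j)}t^{e+j}\pmod{t^{e+j+1}}.
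\]
Taking $j=e+1$, we see that the coefficients of $F(x,y)$ of degree at most $2e$ are functions on $P_0$. For each $j>e$, the vanishing of the coefficient of degree $e+j$ expresses $y^{(j)}$ in terms of the preceding coordinates. Hence $\{F=0\}\subset P$ is isomorphic to a finitely presented closed subscheme of $P_0$.

It remains to see that $\{F=0\}\subset P$, which contains $S_e$, is equal to it. For an $R$-point of this scheme, let $\mathfrak i\subset t^{e+1}R[[t]]$ be the ideal generated by $I(x,y)$. Lemma~\ref{norm}(b) gives $t^e\mathfrak i\subset\mathfrak i^2\subset t^{e+1}\mathfrak i$. So $\mathfrak i\subset t\mathfrak i$, and $\mathfrak i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{red} we may work in the setting of \S\ref{newton}. Since $U$ is quasi-compact, the order of $h(\gamma)$ on $U$ is bounded by some $d$. Put $N=n+1+3d$ and consider the closed subscheme
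\[
T=\{\gamma\in U\ :\ x(\gamma)\in R[t]_{<N}^{\,r}\}.
\]
The conditions $h(\gamma)\equiv0\bmod t^e$, for $0\leq e\leq d+1$, define a chain of finitely presented closed subschemes of $T$ ending with the empty set. Its successive differences are
\begin{equation}\label{strata}
T\times_{\cL X}S_e=(U\times_{\cL X}S_e)\times_{\cL\ab^r}\ab^{rN}.
\end{equation}
They are of finite presentation over $k$ by Proposition~\ref{fp}. So $T$ is of type $(S)$.

Identify $\EE(R)$ with $(t^{n+1}R[[t]])^r$. An $R$-point $(\gamma,\xi)$ of $\cL X\times\EE$ is then the same as a continuous homomorphism of $A$-algebras $\mathcal C[[\xi]]\to R[[t]]$ sending $(\xi)$ into $t^{n+1}R[[t]]$. Composition with $\iota$ defines an involution $(\gamma,\xi)\mapsto(\gamma',\xi')$ of $\cL X\times\EE$. It fixes $\cL X\times\{0\}$ pointwise and satisfies
\[
\gamma'\equiv\gamma\bmod t^{n+1},\qquad x(\gamma')=x(\gamma)+h(\gamma)^3\xi .
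\]
By the congruence, it induces an involution $\iota$ of $U\times\EE$ over $U_n$. By the equality, $\iota$ exchanges $T\times\EE$ with
\[
W=\{(\gamma,\xi)\in U\times\EE\ :\ x(\gamma)+h(\gamma)^3\xi\in R[t]^{\,r}_{<N}\}.
\]
The $U$-scheme $W$ is a fibre product of $r$ schemes as in Proposition~\ref{div}, with $g=t^{n+1}h(\gamma)^3$. Hence
\[
z:T\times\EE\xrightarrow[\ \sim\ ]{\iota}W\longrightarrow U
\]
is a Weierstrass bundle. Property (ii) holds because $\iota$ is a morphism over $U_n$. Property (iii) holds because $z(\gamma,0)=\gamma$.
\end{proof}

\begin{rmq}
The morphism $z$ is a composite of at most two flat morphisms whose fibres are affine spaces. So $T$ is irreducible when $U$ is. If $X$ is not quasi-projective and one wants an atlas that is globally pro-smooth, one can apply the theorem to the disjoint union of a finite affine open cover of $X$. Thus one can always take $Z=T\times\ab^{\NN}$ in Bouthier's diagram.
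\end{rmq}

\subsection{There is no étale atlas}
The idea is that the obstruction to lifting a deformation of $\gamma_0$ is not determined by any finite jet of that deformation.

\begin{proof}[Proof of Theorem~\ref{B}]
For $m\geq1$ put $R'=k[s,\epsilon]/(s^{m+3},\epsilon^2)$ and $R=R'/(s\epsilon)$. Consider the two deformations of $\gamma_0$ over $R$ given by
\[
\gamma_1=(t-s,\,0,\,0,\,\epsilon),\qquad\gamma_2=(t-s,\,0,\,st^{m+1},\,\epsilon).
\]
They agree modulo $t^{m+1}$, and $\gamma_1$ lifts to $R'$.

The deformation $\gamma_2$ does not lift. Indeed, in a lift $(x_1,\dots,x_4)$ we would have $x_1=t-s+s\epsilon\psi(t)$ for some series $\psi$. This vanishes at the nilpotent element $a=s-s\epsilon\psi(s)$. On the other hand $x_3(a)\equiv s^{m+2}$ and $x_4(a)\equiv\epsilon$ modulo $s\epsilon$. So $x_3(a)x_4(a)=s^{m+2}\epsilon\neq0$, contradicting $x_1x_2=x_3x_4$.

Suppose that a closed immersion as in the statement exists. Shrinking $T$, we may assume that $T$ and $Z$ are affine. If $Z\to\cL X$ is smooth, factor it near $p$ through an étale map to $\cL X\times\ab^e$ sending $p$ to $(\gamma_0,0)$. In the other cases put $e=0$. In every case, for a deformation $\gamma$ of $\gamma_0$, the point $(\gamma,0)$ lifts uniquely to a deformation of $p$. Let $\rho(\gamma)$ be the image of this lift in $T$.

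The schemes $\cL X\times\ab^e$ and $T\times\ab^{\NN}$ have the same formal neighbourhood at the images of $p$. Therefore $\gamma$ lifts from $R$ to $R'$ if and only if $\rho(\gamma)$ does. Choose finitely many $g_i\in\cO(T)$ generating the maximal ideal at the image of $p$. Their values $g_i(\gamma)$ at $\rho(\gamma)$ determine $\rho(\gamma)$. To reach a contradiction it is enough to show that
\begin{equation}\label{same}
g_i(\gamma_1)=g_i(\gamma_2)\quad\text{for all $i$, when $m$ is large.}
\end{equation}

In case (a), $g_i$ defines an element of the henselian local ring of $\cL X\times\ab^e$ at $(\gamma_0,0)$. That ring is the colimit of the henselian local rings of the schemes $\cL_mX\times\ab^e$. This gives \eqref{same}.

In case (b), let $P=\CC[s,b_0,b_1,\dots]$ be the ring of the closed subscheme of $\cL X$ formed by the arcs $(t-s,0,\sum b_jt^j,0)$. Its completion $\widehat P$ at the origin is a domain. The formal isomorphism at $p$ gives a homomorphism $\cO(Z)\to\widehat P$. Let $D\supset P$ be its image. We claim that $D$ is algebraic over $P$.

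The image of $\cO(T)$ in $D$ is the ring of an integral closed subscheme of $T$. This subscheme has a dense open subset of finite type, so its ring has countable dimension over $\CC$. Hence $D$ is countably generated. We can therefore write $P\subset D$ as the extension of scalars of an inclusion $P_1\subset D_1$ of countable domains over a countable subfield $k_1\subset\CC$. A $k_1$-embedding $\Frac D_1\to\CC$ defines a $\CC$-point of $\Spec D\subset Z$. At this point the fibre of $\Omega_{D/P}$ is $\Omega_{\Frac D_1/\Frac P_1}\otimes\CC$. It is a quotient of the fibre of $\Omega_{Z/\cL X}$, which vanishes by hypothesis. As the characteristic is zero, the claim follows.

So, for large $m$, the images of the $g_i$ in $\widehat P$ are algebraic over $\CC(s,b_0,\dots,b_m)$. They are then killed by $\partial/\partial b_{m+1}$, so they do not involve $b_{m+1}$. Thus \eqref{same} holds modulo $\epsilon$. It also holds modulo $s$, where $\gamma_1=\gamma_2$. Since $R\to R/\epsilon\times R/s$ is injective, \eqref{same} follows.
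\end{proof}

\section{Étale cohomology of arc spaces}

\subsection{Constructibility on schemes of type $(S)$}
We use the following three theorems.
\begin{enumerate}
\item[(G1)] (Gabber, \cite[Introduction, Thm.~1]{ILO}.) Direct image along a morphism of finite type between noetherian quasi-excellent $\ZZ[1/\ell]$-schemes preserves $D^b_c(-,\Lambda)$.
\item[(G2)] (Fujiwara--Gabber, \cite[XX, 4.4]{ILO}, \cite[Cor.~1.18]{BM}.) If a ring $A$ is henselian along a finitely generated ideal $I$, the cohomology of a torsion sheaf on $\Spec A-V(I)$ does not change when $A$ is replaced by its $I$-adic completion $\widehat A$. Consequently, for any $A$ and any finitely generated $I$, the restriction to $V(I)$ of a direct image from $\Spec A-V(I)$ can be computed on $\Spec\widehat A$.
\item[(G3)] (Gabber, \cite{KS}.) A noetherian $I$-adically complete ring $A$ is quasi-excellent if $A/I$ is.
\end{enumerate}
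The next proof follows the method of \cite[\S4.1]{Bo}, but requires no finiteness of the morphism.

\begin{prop}\label{finS}
Let $k$ be noetherian and quasi-excellent. For every $k$-morphism $f:T\to T'$ between schemes of type $(S)$, the functor $f_*$ preserves $D^b_c(-,\Lambda)$.
\end{prop}

\begin{proof}
Let $i:F\to T$ be the last nonempty member of a chain as in Definition~\ref{defS}, and let $j:T^\circ\to T$ be its complement. Then $F$ is of finite type over $k$, and $T^\circ$ has a shorter chain.

First, $j_*$ preserves $D^b_c$. To check this we may take $T=\Spec A$ and $F=V(I)$. As $I$ is finitely generated and $A/I$ is noetherian, $\widehat A$ is noetherian and $I$-adically complete \cite[Tag~05GH]{St}. It is quasi-excellent by (G3). So $i^*j_*$ preserves $D^b_c$ by (G2) and (G1).

Second, let $g:Y\to T$ be a morphism with $Y$ of finite type over $k$. We show that $g_*$ preserves $D^b_c$, by induction on the length of the chain. By (G1) and the excision triangle, $D^b_c(Y)$ is generated by direct images of constructible complexes from $g^{-1}(F)$ and from $g^{-1}(T^\circ)$. For the former, apply (G1) to $g^{-1}(F)\to F$. For the latter, use the induction hypothesis and the first step.

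Finally, by the first step, the triangle $i_*i^!K\to K\to j_*j^*K$ has constructible terms for every $K\in D^b_c(T)$. By induction, $D^b_c(T)$ is generated as a triangulated category by the complexes $g_*K'$, with $g$ as above and $K'$ constructible. The second step, applied to $T'$, shows that $f_*g_*K'$ is constructible.
\end{proof}

\subsection{Constructibility on $\cL$-schemes}
\begin{cor}\label{lef}
Let $k$ be any ring in which $\ell$ is invertible, let $X$ be affine, and let $q:U\to\Spec k$ be an $\cL$-scheme over $X$ of constant rank. Let $K$ be a constructible sheaf on $U$. For large $n$, the closed subscheme $T\subset U$ of Theorem~\ref{main} satisfies
\[
q_*K\simeq(q|_T)_*(K|_T).
\]
\end{cor}

\begin{proof}
Choose $n$ so that $K$ comes from $U_n$. Then $z^*K=\pr^*(K|_T)$, where $\pr:T\times\EE\to T$ is the projection. Apply Lemma~\ref{acy} to $z$ and to $\pr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
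Suppose first that $\varphi$ is of finite presentation. We may assume that $V$ has constant rank, and it suffices to treat a constructible sheaf $K$ on $U$. Choose $n$ so that $U$ and $K$ descend to a $V_n$-scheme $U_n$ of finite presentation. Let $z:T\times\EE\to V$ be given by Theorem~\ref{main}. Let $\varphi_T:T\times_{V_n}U_n\to T$ be the projection, and $K_T$ the induced sheaf on its source. Base change (Lemma~\ref{acy}) gives
\[
z^*\varphi_*K\simeq\pr^*\varphi_{T*}K_T .
\]
The right side is bounded and constructible by Lemma~\ref{typeS} and Proposition~\ref{finS}. Since $z$ is surjective, the same holds for $\varphi_*K$ \cite[Tag~095Q]{St}.

In particular, excision triangles on $\cL$-schemes have constructible terms. So the theorem for $U$ follows from the theorem for a quasi-compact open subscheme and for a finitely presented closed complement. In other words, we are free to stratify $U$.

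Now consider the general case. The assertion is local on $V$. Localizing on $V$ and stratifying $U$, we may assume that $X$, $Y$ and $V=\Spec B$ are affine. The $B[[t]]$-scheme $X'=X\times_Y\Spec B[[t]]$ has arc space $\cL X\times_{\cL Y}V$. The hypothesis on $f$ says that $U$ is an $\cL$-scheme over $X'$, and we may assume that its rank is constant.

Proposition~\ref{coord} provides coordinates $(x,h)$ over a polynomial $B$-algebra $B'$. We normalize $h$ as in Lemma~\ref{norm}. Stratifying again, we may assume that $U$ maps to a single $S_e$. By \eqref{strata}, the slices $T\subset U$ of \S\ref{slice} are then of finite presentation over $B'$, and hence over $V$.

Let $K$ be a constructible sheaf on $U$. Corollary~\ref{lef}, applied over $B'$, gives $\varphi_*K\simeq(\varphi|_T)_*(K|_T)$ for a suitable slice $T$. This complex is bounded and constructible by the first case.
\end{proof}

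\subsection{Degenerate arcs}
We use the notation of Theorem~\ref{D}. Put $C=\Spec A$ and $a=\beta_0\in A$. Let $\mathcal E$ be the set of integers $e\geq1$ such that $1+\nu e$ is a power of $p$. It is infinite. For $e\in\mathcal E$, the formulas
\[
\alpha=a^2+t,\qquad\beta=a,\qquad(u,v,w)=\big(\alpha^e,(\beta-\alpha)^e,\beta^e\big)
\]
define a point $\gamma_e\in C(k[a])$, because Frobenius is additive. We will show that these curves lie in distinct components of a punctured neighbourhood of $\{a=0\}$.

Let $L$ be a complete non-archimedean field, and consider a point of $C(\cO_L)$ with $0<|a|<1$. In the Tate algebra $L\langle\tau\rangle$, with its Gauss norm, set
\[
(\tilde\alpha,\tilde\beta)=a^{-1}(\alpha,\beta)(a\tau),\qquad(\tilde u,\tilde v,\tilde w)=a^{-e}(u,v,w)(a\tau),
\]
\[
\delta_e=\max\big(\|\tilde u-\tau^e\|,\ \|\tilde v-(1-\tau)^e\|,\ \|\tilde w-1\|\big).
\]
The equations of $C$ give $\tilde\alpha\equiv\tau$ and $\tilde\beta\equiv1$ modulo $a$. Since $u,v,w\in\cO_L[[t]]$, we also have:
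\begin{equation}\label{tail}
\text{the coefficients of $\tilde u,\tilde v,\tilde w$ of degree $>e$ have absolute value $\leq|a|$.}
\end{equation}

\begin{lem}\label{gap}
Let $e\in\mathcal E$. If $\delta_e<1$, then $\delta_e\leq|a|$.
\end{lem}

\begin{proof}
The series $\tilde w$ and $\tilde\beta$ are units of $\cO_L\langle\tau\rangle$. Put
\[
x=\tilde u/\tilde w,\qquad y=\tilde v/\tilde w,\qquad x_*=(\tilde\alpha/\tilde\beta)^e,\qquad y_*=(1-\tilde\alpha/\tilde\beta)^e .
\]
Both $(x,y)$ and $(x_*,y_*)$ solve $\tilde\alpha x^\nu+(\tilde\beta-\tilde\alpha)y^\nu=\tilde\beta$. Subtracting the two equations gives $P(x-x_*)+Q(y-y_*)=0$, where
\[
P=\tilde\alpha\sum_{i+j=\nu-1}x^ix_*^j,\qquad Q=(\tilde\beta-\tilde\alpha)\sum_{i+j=\nu-1}y^iy_*^j .
\]
Put $M=1+(\nu-1)e$. The reductions of $P$ and $Q$ are $\nu\tau^M$ and $\nu(1-\tau)^M$, which are coprime. So $P$ and $Q$ generate the unit ideal of $\cO_L\langle\tau\rangle$, and there is $\mu\in\cO_L\langle\tau\rangle$ with
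\[
x-x_*=Q\mu,\qquad y-y_*=-P\mu .
\]

The series $G=u\beta^e-w\alpha^e$ lies in $\cO_L[[t]]$ and satisfies
\[
G(a\tau)=a^{2e}\,\tilde w\,\tilde\beta^e\,Q\mu .
\]
Suppose $\mu\neq0$. After scaling $G(a\tau)$ to have norm $1$, its reduction is a nonzero polynomial divisible by $(1-\tau)^M$. So the norm of $G(a\tau)$ is attained by a coefficient of degree at least $M$. Such a coefficient has absolute value at most $|a|^M$. Since $\nu\geq4$, we obtain
\[
\|\mu\|\leq|a|^{M-2e}\leq|a|^{e+1},
\]
and this also holds if $\mu=0$. Thus $x\equiv x_*$ and $y\equiv y_*$ modulo $a^{e+1}$.

Now $x(0)=u_0/w_0=w_0=a^e\tilde w(0)$, while $x_*(0)=a^e$. Hence $\tilde w(0)\equiv1$ modulo $a$. Moreover $\tilde u=x\tilde w\equiv\tau^e\tilde w$ modulo $a$. By \eqref{tail} for $\tilde u$, the nonconstant coefficients of $\tilde w$ are then divisible by $a$. So, modulo $a$, we have $\tilde w\equiv1$, $\tilde u\equiv\tau^e$ and $\tilde v=y\tilde w\equiv(1-\tau)^e$.
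\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Write $H^i(R)$ for $H^i(\Spec R,\ZZ/\ell)$. Let $A^h$ be the henselization of $A$ along $(a)$. Excision \cite[Cor.~1.17]{BM} gives an exact sequence
\begin{equation}\label{MV}
H^0(A^h)\oplus H^0(A[1/a])\longrightarrow H^0(A^h[1/a])\longrightarrow H^1(A).
\end{equation}
Each $\gamma_e$ extends to a homomorphism $A^h\to k[[a]]$, and so defines a $k((a))$-point of $\Spec A^h[1/a]$.

\emph{Step 1: there are functions $\varepsilon_e\in H^0(A^h[1/a])$, for $e\in\mathcal E$, equal to $1$ at $\gamma_e$ and to $0$ at $\gamma_{e'}$ for $e'\neq e$.}

Let $A'$ be the quotient of $A$ by its $a$-power torsion. Then $\mathcal B=\widehat{A'}[1/a]$ is a Banach $k((a))$-algebra. We have $A^h[1/a]=(A')^h[1/a]$, so $H^0(A^h[1/a])=H^0(\mathcal B)$ by (G2).

Each point of the Berkovich spectrum of $\mathcal B$ gives a point of $C(\cO_L)$ as above. By \eqref{tail}, the function $\max(|a|,\delta_e)$ involves only finitely many coefficients, so it is continuous on this spectrum. By Lemma~\ref{gap}, the set $\{\delta_e<1\}=\{\delta_e\leq|a|\}$ is open and closed. By Shilov's idempotent theorem \cite[Thm.~7.4.1]{Be}, its characteristic function is given by an idempotent of $\mathcal B$. Let $\varepsilon_e$ be the corresponding element of $H^0(\mathcal B)$.

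The point $\gamma_e$ satisfies $\delta_e<1$. At $\gamma_{e'}$ we have $\tilde w=a^{e'-e}$, so $\delta_e\geq1$ if $e'\neq e$. This proves Step~1.

\emph{Step 2: a function in the image of the first map of \eqref{MV} takes the same value at all the $\gamma_e$.}

For an element of $H^0(A^h)$, the value at $\gamma_e$ equals the value at the specialization $a=0$, which is the arc
\[
(\alpha,\beta,u,v,w)=(t,\,0,\,t^e,\,(-t)^e,\,0).
\]
Scaling $(u,v)$ joins this arc to $(t,0,0,0,0)$ by an affine line in $\Spec A/a\subset\Spec A^h$. So the value does not depend on $e$.

For an element of $H^0(A[1/a])$, the value at $\gamma_e$ equals the value at the specialization $a=1$. These specializations all lie in the closed subscheme of $\Spec A[1/a]$ defined by
\[
\alpha=1+t,\qquad\beta=1,\qquad(u_0,v_0,w_0)=(1,0,1).
\]
There the equation of $X$ reads $u^\nu=(w^\nu+tv^\nu)/(1+t)$, and it determines $u$ uniquely from $v$ and $w$. So this subscheme is isomorphic to $\ab^{\NN}$ and is connected. This proves Step~2.

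Suppose that a finite sum $\sum c_e\varepsilon_e$ maps to zero in $H^1(A)$. By Step~2 it takes the same value at all the $\gamma_e$. Its value at $\gamma_e$ is $c_e$, which is zero for large $e$. So all the $c_e$ vanish, and the images of the $\varepsilon_e$ in $H^1(C,\ZZ/\ell)$ are linearly independent.
\end{proof}

\begin{rmq}
Constructibility of direct images fails at degenerate arcs in every characteristic, for a simpler reason. Take $X=\{xy=0\}$ over a field, and let $j:\cL(X-\{0\})\to\cL X$ be the quasi-compact open immersion. The reduced arc space is the union of two copies $L_1,L_2$ of $\ab^{\NN}$, which meet only at the zero arc. The sheaf $R^0j_*\Lambda=\Lambda_{L_1}\oplus\Lambda_{L_2}$ has rank two exactly at that point, and this point is not a constructible subset.
\end{rmq}

\end{document}
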